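# Gravitational lensing by any number of stringy black holes: a sharp bound on the deflection angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the deflection of light by an arbitrary static arrangement of extremal stringy black holes, in vacuum and in a homogeneous plasma. We first evaluate the Gauss–Bonnet integral of one hole exactly, which corrects the weak-field formulas of Javed, Khadim, Abbas and Övgün. We then prove that this exact angle bounds the deflection by any number of holes, given a lower bound on the angular momentum of the ray about each of them. Equality occurs only for one hole. No symmetry, planarity or small-angle approximation is assumed. The bound holds for $\omega_e^2/\omega_\infty^2\le 2/3$ and an explicit range of the string coupling. For nonnegative coupling it extends down to the photon sphere.

## I. Introduction

The bending of light was one of the first tests of general relativity, and lensing is now a standard probe of compact objects. Weak lensing concerns slightly deflected rays, while strong lensing concerns rays that pass near a photon sphere. Gibbons and Werner [1] expressed the deflection angle through the Gauss–Bonnet theorem (GBT) as

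$$\tilde\alpha=-\iint_{D_\infty}\mathcal K\,dS,$$

where $\mathcal K$ is the Gaussian curvature of the optical metric and $D_\infty$ is the region outside the ray. Crisnejo and Gallo [2] extended the method to a plasma. Javed, Khadim, Abbas and Övgün [3] applied it to the heterotic black hole of Cano, Ortín and Ramírez [4]. They reported $\tilde\alpha\simeq4Q/b-3\pi Q^2/b^2$ in vacuum, together with a plasma correction.

For one spherical lens much more is known. Kälin and Porto, and Bjerrum-Bohr, Cristofoli and Damgaard, gave the scattering angle to all orders [5]. Jia developed a general perturbative method [6]. More recently, Li, Li and Jia treated general spherical metrics in a homogeneous plasma [7], and Pantig and Övgün gave an all-order phase-plane method [8]. These methods rely on a conserved angular momentum.

Extremal holes can also rest in equilibrium in any number, both in Einstein–Maxwell theory [9] and in heterotic string theory [10]. Angular momentum is then lost as an integral of motion, and the scattering is chaotic [11]. Deflection angles have been studied for symmetric rays in a binary [12], and to second order in Newton's constant for two point masses [13]. Knauf analysed the Newtonian many-centre problem at large energy [14]. We know of no sharp, nonperturbative estimate of the deflection by a general arrangement of black holes.

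We prove such an estimate here. Let $b_i$ be the least value along a ray of its angular momentum about the $i$th hole, per unit momentum at infinity. In vacuum and at zero string coupling, our result is

$$\tilde\alpha\le\int_0^\pi\Big[\frac1{\sqrt{1-4w\sin\psi}}-1\Big]d\psi\qquad\text{whenever}\quad w=\sum_i\frac{Q_i}{b_i}<\frac14 .\tag{1}$$

The right side is the exact deflection by one hole with $Q/b=w$. The proof replaces the missing conservation law by a monotone quantity, the mean cosine of the angles between the ray and the radial directions from the holes.

Section II treats one hole by known methods. Section III proves (1). Section IV adds the plasma, and Section V adds the string coupling. Section VI summarizes the results.

## II. Computation of lensing by one stringy black hole and the Gauss–Bonnet theorem

Take $N$ holes with charges $Q_i>0$ at distinct points $x_i\in\mathbb R^3$. Put $r_i=|x-x_i|$ and $Q=\sum Q_i$. The metric is

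$$ds^2=F^{-2}dt^2-F^2dx^2,\qquad F=H+\frac\alpha8\frac{|\nabla H|^2}{H^3},\qquad H=1+\sum_i\frac{Q_i}{r_i}.\tag{2}$$

For $N=1$ this is the metric of [3,4], with $F=1+Q/r+\alpha Q^2/[8r(r+Q)^3]$. For $\alpha=0$ it is the exact Majumdar–Papapetrou solution [9]. For $N>1$ and $\alpha\ne0$ we take (2) as a model. The heterotic solutions of [10] also have corrections built from gradients of harmonic functions, but we do not derive (2) from the string field equations.

The optical metric is $n^2dx^2$ with $n=G(F)$. In vacuum $G(F)=F^2$. For later use we allow any analytic $G$ with $G(1)=1$ and $G'>0$. Let a dot denote the derivative with respect to Euclidean arc length $\ell$, and let $T=\dot x$. A ray obeys

$$\frac{d}{d\ell}(nT)=\nabla n,\qquad \kappa:=|\dot T|=\frac{|\nabla_\perp n|}{n},\tag{3}$$

where $\perp$ denotes projection orthogonal to $T$. All rays below come in from infinity along an asymptote.

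For one hole set $u=Q/r$ and $\epsilon=\alpha/(8Q^2)$, so that $F=f(u)=1+u+\epsilon u^4/(1+u)^3$. Define

$$A(u)=G'(f)f',\qquad z(u)=\frac{u}{G(f)},\qquad \nu(u)=zA=1-\frac{uz'}{z}.\tag{4}$$

Let $\psi$ be the angle between the ray and the outward radial direction. Conservation of $nr\sin\psi=b$ gives $z(u)=w\sin\psi$, where $w=Q/b$.

We call $w$ *admissible* if $w=z(u_0)$ for some $u_0$ with $\nu<1$ on $[0,u_0]$. The ray then turns at $r_0=Q/u_0$, outside every photon sphere. For $0\le\sigma\le1$, let $u_*(\sigma)\in[0,u_0]$ solve $z(u_*)=w\sigma$, and put

$$B(\sigma)=wA(u_*(\sigma)).\tag{5}$$

Then $\sigma B(\sigma)=\nu(u_*)<1$.

Since $\nu=-r\,\partial_r\ln n$, the curvature form of the optical metric is $\mathcal K\,dS=\partial_r\nu\,dr\,d\phi$. We apply the GBT, on the covering surface if the ray winds. The radial integration gives $\tilde\alpha=\int\nu\,d\phi$ along the true ray. There $\kappa\,d\ell=\nu\,d\phi$ and $d\psi=\kappa\,d\ell-d\phi=-(1-\nu)d\phi$. The one-hole angle is therefore

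$$\tilde\alpha_1(w)=\int_0^\pi\frac{\sin\psi\,B(\sin\psi)}{1-\sin\psi\,B(\sin\psi)}\,d\psi .\tag{6}$$

This is a form of the classical refraction integral [15]. Lagrange inversion of $u=zG(f(u))$ gives $(1-zA)^{-1}=\sum_k z^k[u^k]G(f(u))^k$, where $[u^k]$ extracts a Taylor coefficient. For small $w$ we thus recover the formula of [5],

$$\tilde\alpha_1(w)=\sum_{k\ge1}w^k\,[u^k]G(f(u))^k\int_0^\pi\sin^k\psi\,d\psi .\tag{7}$$

In vacuum it reads

$$\tilde\alpha_1=\frac{4Q}{b}+\frac{3\pi Q^2}{b^2}+\frac{80Q^3}{3b^3}+\frac{3\pi(70Q^4+\alpha Q^2)}{8b^4}+O(b^{-5}).\tag{8}$$

The second term has the opposite sign to that of [3]. Integrating $\mathcal K\simeq-2Q/r^3+12Q^2/r^4$ with the flat area element, outside a straight line, gives the coefficient $-3\pi$. The optical area element adds $2\pi$, and the displacement of the ray adds $4\pi$.

For $\alpha=0$ in vacuum, $1-\nu=\sqrt{1-4w\sin\psi}$. The admissible range is then $w<1/4$, and (6) is the right side of (1).

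## III. Influence of the number and positions of the holes on the deflection angle

For general $N$ define

$$e_i=\frac{x-x_i}{r_i},\qquad\cos\psi_i=e_i\cdot T,\qquad L_i=nr_i\sin\psi_i .$$

The quantity $L_i$ is the angular momentum about the $i$th hole. For one hole it is the constant $b$, but in general it varies along the ray.

We bound the total bending $\Theta=\int\kappa\,d\ell$. The angle $\tilde\alpha$ between the incoming and outgoing directions satisfies $\tilde\alpha\le\Theta$. For one attracting hole, $\Theta$ is the angle (6), including any windings.

Fix weights $\lambda_i>0$ with sum one, and write $\langle X\rangle=\sum\lambda_iX_i$. Put

$$c=\langle\cos\psi\rangle,\qquad\sigma=\sqrt{1-c^2},\qquad P=\Big\langle\frac{\sin^2\psi}{r}\Big\rangle .$$

Since $\langle\cos^2\psi\rangle\ge c^2$, we have

$$\langle\sin\psi\rangle^2\le\langle\sin^2\psi\rangle\le\sigma^2 .\tag{9}$$

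**Lemma.** *Let $B>0$ be continuous on $[0,1]$, with $\sigma B(\sigma)<1$. Suppose that on an arc of a ray all $\sin\psi_i>0$ and*

$$\kappa\le B(\sigma)P .\tag{10}$$

*Then $c$ increases strictly, and the bending of the arc is at most the integral (6). Equality requires $N=1$.*

*Proof.* Differentiation gives

$$\frac{d}{d\ell}\cos\psi_i=\frac{\sin^2\psi_i}{r_i}+e_i\cdot\dot T\ge\frac{\sin^2\psi_i}{r_i}-\kappa\sin\psi_i .\tag{11}$$

Averaging and using (9), we get $\dot c\ge P-\kappa\sigma$. With (10), this yields both

$$\dot c\ge P(1-\sigma B)>0\qquad\text{and}\qquad\kappa\le\frac{B(\sigma)}{1-\sigma B(\sigma)}\,\dot c .$$

Integrate over $-1\le c\le1$ and substitute $c=\cos\psi$ to obtain (6).

If equality holds, then $\kappa>0$ and each inequality used is an equality at every point. Equality in (9) makes all $\psi_i$ equal. Equality in (11) makes every $e_{i\perp}$ antiparallel to $\dot T$. So all $e_i$ coincide along the arc. If there were two centres, the arc would lie on the line through them, contrary to $\sin\psi_i>0$. ∎

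**Theorem 1.** *Let $\alpha=0$, and let $G$ be convex on $[1,\infty)$. Suppose a ray satisfies $L_i\ge b_i>0$ for every $i$, and that $w=\sum Q_i/b_i$ is admissible. Then the ray escapes to infinity, and*

$$\tilde\alpha\le\Theta\le\tilde\alpha_1(w).$$

*Moreover, $\Theta=\tilde\alpha_1(w)$ if and only if $N=1$ and $L_1=b_1$.*

*Proof.* Choose $\lambda_i=Q_i/(wb_i)$ and put $U=H-1$. The hypothesis says that $1/r_i\le n\sin\psi_i/b_i$. By (9), $U\le nw\sigma$, that is, $z(U)\le w\sigma$.

The function $U$ starts from zero, and $z>w$ immediately above $u_0$. By continuity $U\le u_0$ throughout, and hence $U\le u_*(\sigma)$. Using the hypothesis again, and then convexity, we find

$$\kappa\le\frac{G'(H)}{n}\sum_i\frac{Q_i\sin\psi_i}{r_i^2}\le G'(H)\sum_i\frac{Q_i}{b_i}\frac{\sin^2\psi_i}{r_i}=wG'(1+U)P\le B(\sigma)P .$$

The Lemma gives the bound.

Since $U$ is bounded, the ray stays away from the centres and exists for all $\ell$. Since $\Theta$ is finite, $T$ converges and the ray escapes. Finally, equality requires $N=1$, and then $\Theta=\tilde\alpha_1(Q/L_1)$. The function $\tilde\alpha_1$ is strictly increasing, because $A$ is positive and nondecreasing. This settles the equality case. ∎

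Taking $G=F^2$ proves (1). In particular, a ray that is captured or never escapes must have $\sum Q_i/\inf L_i\ge1/4$. The critical ray of one hole shows that $1/4$ cannot be increased.

The theorem also applies to extremal dilaton holes [16] with coupling $a\le1$, for which $n=H^{2/(1+a^2)}$.

## IV. Lensing by stringy black holes in a plasma medium

Consider a cold homogeneous plasma, and put $\beta=\omega_e^2/\omega_\infty^2<1$. Here $\omega_e$ is the plasma frequency and $\omega_\infty$ is the photon frequency at infinity. The optical metric is $(1-\beta F^{-2})F^4dx^2$ [2,3]. After normalization at infinity,

$$G(F)=F\sqrt{\frac{F^2-\beta}{1-\beta}} .\tag{12}$$

With $\mu=(1-\beta)^{-1}$, we have $G^2=\mu F^4-(\mu-1)F^2$, and (7) gives

$$\begin{aligned}\tilde\alpha_1={}&2(1+\mu)\frac Qb+\frac\pi2(1+5\mu)\frac{Q^2}{b^2}+\frac23(2+27\mu+12\mu^2-\mu^3)\frac{Q^3}{b^3}\\&+\frac{3\pi}{8b^4}\Big[(1+28\mu+41\mu^2)Q^4+\frac{1+\mu}2\alpha Q^2\Big]+O(b^{-5}).\end{aligned}\tag{13}$$

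The terms linear in $\beta$ begin with $2\beta Q/b+5\pi\beta Q^2/(2b^2)$. They replace the terms $3\beta Q/b-2\beta Q^2/b^2$ of [3].

Differentiating (12), with $p=\beta/F^2$, gives

$$\frac{FG'}{G}=1+\frac1{1-p},\qquad\frac{FG''}{G'}=\frac{2-3p}{2-3p+p^2}.$$

Let $\beta\le2/3$ and put $\eta=1-3\beta/2$. For $F\ge1$ it follows that

$$\frac2F\le\frac{G'}{G}\le4,\qquad\frac\eta F\le\frac{G''}{G'}\le\frac1F .\tag{14}$$

Thus $G$ is convex, and **Theorem 1 holds in every homogeneous plasma with $\beta\le2/3$.** Neutral massive particles have the same optical metric with $1-\beta$ equal to their squared speed at infinity [2]. The theorem therefore covers them at speeds of at least $1/\sqrt3$.

For $\beta>2/3$, $G'$ first decreases and then increases. If $wG'(1)<1$, the same proof gives the bound (6) with $B$ replaced by $\max\{wG'(1),B\}$. This bound is still sharp at first order in $w$.

## V. Influence of the string coupling in vacuum and plasma

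For $\alpha\ne0$, the index also depends on $\nabla H$, so convexity alone is not enough. We show that the errors this causes are dominated by the slack in the proof of Theorem 1.

**Theorem 2.** *Let $0\le\beta\le2/3$. Let $w=Q/b$ be admissible for one hole of charge $Q=\sum Q_i$ and coupling $\alpha$, with turning radius $r_0$. Assume*

$$|\alpha|\le\frac{2-3\beta}{400}\,r_0^2,\tag{15}$$

*and, if $\alpha<0$, also $r_0\ge2Q$. Then every ray of (2) with all $L_i\ge b$ escapes to infinity, and*

$$\tilde\alpha\le\Theta\le\tilde\alpha_1(Q/b).$$

*Moreover, $\Theta=\tilde\alpha_1(Q/b)$ if and only if $N=1$ and $L_1=b$.*

For $\alpha\ge0$, (14) and $f'/f\ge1/(1+u)$ give $\nu\ge2u/(1+u)$, so $r_0>Q$. If $0\le\alpha\le(2-3\beta)Q^2/400$, the theorem therefore covers every $b$ above the critical impact parameter. For any fixed $\alpha$ and $\beta<2/3$, it covers all sufficiently large $b$.

*Proof.* Use units $Q=1$ and weights $\lambda_i=Q_i$. Put

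$$u_i=1/r_i,\qquad q=nw,\qquad\tau_i=q\sin\psi_i,\qquad v=q\sigma .$$

The hypothesis is $u_i\le\tau_i$. Also put $M_k=\langle u^k\rangle$, $V=\langle u^2e\rangle=-\nabla H$ and $m=|V|$. Then

$$H=1+M_1,\qquad F=H+\epsilon m^2/H^3,\qquad m\le M_2\le v^2,\qquad M_1\le v\le q .$$

Set $R=u_0$ if $\alpha\ge0$, and $R=1.1u_0$ if $\alpha<0$. Then $R\le1$, and (15) gives

$$\gamma:=|\epsilon|R^2\le\eta/1300 .$$

With $y=u/(1+u)$ we have $f'=1+\epsilon(4y^3-3y^4)$. On $[0,R]$, therefore, $1\le f\le2+\gamma$, $|f'-1|\le4\gamma$ and $|f''|\le12\gamma$. Since $A'/A=f'G''/G'+f''/f'$, (14) gives

$$0\le A'/A\le2\quad\text{on }[0,R].\tag{16}$$

**Step 1: $q\le R$ and $F\ge1$ along the ray.** At infinity, $q=w<u_0$.

Let $\alpha\ge0$. While $q\le1.1u_0$ we have $3\epsilon q^4\le1$. Then $1+M_1+\epsilon q^4/(1+M_1)^3$ increases with $M_1$, so $F\le f(q)$ and $z(q)\le w$. As in Theorem 1, $q$ cannot pass $u_0$.

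Let $\alpha<0$, so that $R\le0.55$. The function

$$\nu_0(u)=\frac{uG'(1+u)}{G(1+u)}=\frac{u}{1+u}+\frac{u(1+u)}{(1+u)^2-\beta}$$

increases with $u$ and $\beta$. It is below $0.846$ at $u=0.55$, $\beta=2/3$. Now $f'\le1$, $f\ge1+(1-\gamma)u$, and $G'/G$ is decreasing. Hence

$$\nu_0\le0.85,\qquad\nu\le0.85\quad\text{on }[0,R].\tag{17}$$

While $q\le R$, we have $|\epsilon|m^2\le\gamma M_1$, and so $1\le F\le1+q$. Thus $z_0(q)\le w$, where $z_0(u)=u/G(1+u)$. On the other hand, (17) and (14) give

$$z_0(R)\ge1.1^{0.15}z_0(u_0)\ge1.1^{0.15}e^{-4\gamma}w>w .$$

So $q$ never reaches $R$.

**Step 2: moment estimates.** Define

$$P_0=\langle u\tau^2\rangle=q^2P,\qquad P_1=\langle u^2\tau\rangle,\qquad Y=\langle u^3\tau\,e\cdot V\rangle .$$

We measure the slack by

$$\delta=v-M_1\ge0,\qquad\theta=1-q|V_\perp|/P_0 .$$

Because $q|V_\perp|\le P_1\le P_0\le q^3$, we have $0\le\theta\le1$. Both $P_0-P_1$ and $P_1-q|V_\perp|$ lie in $[0,\theta P_0]$. We claim that

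$$0\le v^4-m^2\le q^2(8\delta+2\theta),\qquad|M_3-v^3|\le6q^2\delta,\tag{18}$$

$$|Y-v^3P_0|\le q^2P_0(68\delta+5\theta).\tag{19}$$

From $M_1^2\le M_2\le v^2$ we get

$$0\le v^2-M_2\le2v\delta,\qquad\langle(u-v)^2\rangle\le2v\delta .\tag{20}$$

The identity $M_3-v^3=\langle(u+2v)(u-v)^2\rangle-3v^2\delta$ now gives the second estimate in (18).

Next write $1-e_i\cdot e_j=g_{ij}+h_{ij}$, with the nonnegative quantities

$$g_{ij}=1-\cos(\psi_i-\psi_j),\qquad h_{ij}=|e_{i\perp}||e_{j\perp}|-e_{i\perp}\cdot e_{j\perp}.$$

Let $g_i=1-c\cos\psi_i-\sigma\sin\psi_i$. This is half the squared distance between the unit vectors $(\cos\psi_i,\sin\psi_i)$ and $(c,\sigma)$. Writing $\langle\!\langle\cdot\rangle\!\rangle$ for the average over both indices, we have

$$g_{ij}\le2(g_i+g_j),\qquad\langle g\rangle=\sigma(\sigma-\langle\sin\psi\rangle)\le\frac{v\delta}{q^2},\tag{21}$$

$$\langle\!\langle u_i^2u_j^2h_{ij}\rangle\!\rangle=(P_1/q)^2-|V_\perp|^2\le2q\theta P_0 .\tag{22}$$

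Hence $M_2^2-m^2=\langle\!\langle u_i^2u_j^2(g_{ij}+h_{ij})\rangle\!\rangle\le4q^3\delta+2q^4\theta$. Adding $v^4-M_2^2\le4v^3\delta$ proves the first estimate in (18).

For (19), note that $\langle u^3\tau\rangle\le qP_0$. If $\delta\ge v/2$, then

$$|Y-v^3P_0|\le2qv^2P_0\le4q^2\delta P_0 .$$

If $\delta<v/2$, then $P_0\ge M_3\ge M_1^3\ge v^3/8$. In this case we use the decomposition

$$\begin{aligned}Y-v^3P_0={}&(M_2-v^2)\langle u^3\tau\rangle+v^2\langle u^3(\tau-u)\rangle+v^2\langle u^3(u-v)\rangle-v^3\langle u(\tau^2-u^2)\rangle\\&-\langle\!\langle u_i^3\tau_iu_j^2g_{ij}\rangle\!\rangle-\langle\!\langle u_i^3\tau_iu_j^2h_{ij}\rangle\!\rangle .\end{aligned}$$

In units of $q^2P_0$, the six terms have absolute values at most $2\delta$, $\theta$, $48\delta$, $2\theta$, $18\delta$ and $2\theta$:

- The first follows from (20).
- The second and fourth follow from $\langle u\tau(\tau-u)\rangle=P_0-P_1\le\theta P_0$.
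- For the third, $\langle u^3(u-v)\rangle=\langle(u^2+uv+v^2)(u-v)^2\rangle-v^3\delta$ has absolute value at most $6q^2v\delta$, and $v^3\le8P_0$.
- By (21), the fifth is at most $2q^2v^3\delta+2qv\delta P_0$.
- The sixth follows from (22) and $u_i\tau_i\le q^2$.

Their sum proves (19).

**Step 3: the index and its gradient.** We have $0\le H^{-k}-(1+v)^{-k}\le k\delta$. Together with (18), this gives

$$F\le f(v)-(1-8\gamma)\delta+\xi,\qquad\xi=\begin{cases}0,&\alpha\ge0,\\2\gamma\theta,&\alpha<0.\end{cases}\tag{23}$$

Since $f(v)+\xi\le2.01$, (14) implies

$$G'(F)\le G'(f(v))\,e^{\xi-0.49\eta\delta}.\tag{24}$$

The Hessian of $u_i$ is $u_i^3(3e_i\otimes e_i-I)$. Differentiating $F$, we obtain

$$-\nabla F=\langle k\,u^2e\rangle,\qquad k_i=1+\epsilon\Big[\frac{6u_i\,e_i\cdot V-2M_3}{H^3}-\frac{3m^2}{H^4}\Big],\qquad|k_i-1|\le11\gamma .$$

Split $k_i$ into the constant $1-11\gamma$ and a nonnegative remainder. Applying the triangle inequality to the remainder gives

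$$q|\nabla_\perp F|\le P_0-(1-11\gamma)\theta P_0+\epsilon\Big[\frac{6Y}{H^3}-\frac{2M_3P_1}{H^3}-\frac{3m^2P_1}{H^4}\Big].$$

In the bracket, replace $Y$, $M_3$, $m^2$, $P_1$, $H$ by $v^3P_0$, $v^3$, $v^4$, $P_0$, $1+v$. The last term then becomes $P_0[f'(v)-1]$. By (18) and (19), the errors in the three summands of the bracket are at most $q^2P_0$ times

$$426\delta+30\theta,\qquad18\delta+2\theta,\qquad36\delta+9\theta .$$

Therefore

$$q|\nabla_\perp F|\le P_0\big[f'(v)+480\gamma\delta-(1-52\gamma)\theta\big]\le P_0f'(v)\,e^{490\gamma\delta-\theta/2}.\tag{25}$$

**Step 4: comparison with one hole.** Insert (24) and (25) in (3). Since $490\gamma\le0.49\eta$, we get

$$\kappa\le wA(v)P\,e^{\xi-\theta/2}.\tag{26}$$

Also $v=w\sigma G(F)$, so (23) and (14) give $z(v)\le z(u_*)e^{4\xi}$.

If $\alpha\ge0$, then $\xi=0$ and $v\le u_*$. By (16), $A(v)\le A(u_*)$.

If $\alpha<0$, then (17) gives $uz'/z\ge0.15$. Either $v\le u_*$, or $v-u_*\le\ln(v/u_*)\le27\xi$. By (16), $A(v)\le A(u_*)e^{54\xi}$. The resulting exponent in (26) is $55\xi-\theta/2=(110\gamma-\tfrac12)\theta\le0$.

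In both cases (10) holds, and the Lemma gives the bound. Escape and the equality case follow as in Theorem 1, using $u_i\le R$ and (16). ∎

The hypothesis $L_i\ge b$ concerns the whole ray. It can be guaranteed from the incoming asymptote alone.

**Corollary.** *Let $b$, $\alpha$ and $\beta$ be as in Theorem 2, and put $D=\max|x_i-x_j|$. Suppose the incoming asymptote misses every centre by more than*

$$b+8\big[\pi+\tilde\alpha_1(Q/b)\big]\frac{QD}{r_0}.\tag{27}$$

*Then the ray escapes, and $\Theta\le\tilde\alpha_1(Q/b)$.*

*Proof.* Again set $Q=1$. Consider the maximal initial arc on which all $L_i\ge b$. The estimates above hold on this arc.

Let $\mathbf L_i=(x-x_i)\times nT$. The index is unchanged when the field point and all centres are rotated together about $x_i$. Hence

$$\dot{\mathbf L}_i=(x-x_i)\times\nabla n=-\sum_j(x_j-x_i)\times\nabla_{x_j}n .$$

Differentiating (2) gives $|\nabla_{x_j}F|\le(1+7\gamma)\lambda_ju_j^2$. Also $G'(F)\le G'(2.01)<7$, and $u_j^2\le R\sin\psi_j/r_j$. Thus

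$$|\dot{\mathbf L}_i|\le8u_0D\,\langle\sin\psi/r\rangle .$$

By (11), $\sin\psi_j/r_j\le\kappa-\dot\psi_j$. Each $L_i$ therefore changes by at most $8u_0D(\pi+\tilde\alpha_1)$. Its initial value is the distance from $x_i$ to the asymptote. So every $L_i$ stays above $b$ by a fixed margin, and the arc is the whole ray. ∎

## VI. Conclusion

For one stringy black hole, the GBT gives the exact angle (6). In a homogeneous plasma its expansion begins

$$\tilde\alpha_1=\frac{2Q}{b}\Big(1+\frac1{1-\beta}\Big)+\frac{\pi Q^2}{2b^2}\Big(1+\frac5{1-\beta}\Big)+\dots,$$

and the string coupling first appears at order $b^{-4}$. Setting $\beta=0$ gives $4Q/b+3\pi Q^2/b^2+\dots$.

Our main result is that the exact one-hole angle is extremal. For any number of holes in any positions, and $\beta\le2/3$,

$$\tilde\alpha\le\tilde\alpha_1\Big(\sum_i\frac{Q_i}{b_i}\Big)\quad(\alpha=0),\qquad\qquad\tilde\alpha\le\tilde\alpha_1\Big(\frac{\sum_iQ_i}{\min_ib_i}\Big)\quad(\alpha\ne0),$$

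under the hypotheses of Theorems 1 and 2. Only a single hole attains these bounds. They apply to non-planar and strongly bent rays, and (27) gives an explicit outer bound on the shadow of the cluster.

We have not optimized the constants in (15) and (27). We do not know the largest $\beta$ for which the sharp bound remains true.
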